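\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newtheorem{Th}{Theorem}[section]
\newtheorem{hyp}[Th]{Assumption}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}

\title[Fluctuations of the nodal count]{Gaussian fluctuations of the nodal count of orthogonally invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nodal count of an eigenvector $u$ of a real symmetric $n\times n$ matrix $A$ is the number of pairs $i<j$ with $A_{ij}u_iu_j>0$. We prove the conjecture of Alon, Mikulincer and Urschel that, for the Gaussian orthogonal ensemble, this count is asymptotically normal, uniformly over the spectrum.

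The variance, previously known to be at most $n^{5/2}$ up to logarithms, is shown to be asymptotic to $n^2$ times an explicit quadratic function of the eigenvalue. The counts of distinct eigenvectors are asymptotically independent, and the convergence has a polynomial rate.

Conditionally on the spectrum, the same limit theorem holds, with the same variance, for every orthogonally invariant ensemble whose standardized eigenvalues grow subpolynomially. The proof represents $A$ as a finite rank perturbation of a matrix that is independent of the eigenvectors under study.
\end{abstract}

\maketitle

\section{Introduction}

A real symmetric $n\times n$ matrix $A$ can be read as an operator on a weighted signed graph. If $u$ is the eigenvector of its $k$-th smallest eigenvalue, the size of the nodal set of $u$ is measured by the \emph{nodal count}
\begin{equation}\label{eq:count}
\phi_k=\#\{i<j:\ A_{ij}u_iu_j>0\}.
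\end{equation}
Generically, $\phi_k=k-1$ on a tree \cite{F}, and on a connected graph $\phi_k-(k-1)$ lies between zero and the number of independent cycles \cite{B}. Gaussian statistics for this excess were proposed for metric graphs in the quantum chaos literature \cite{GSW,ABB}, and then for randomly signed matrices \cite{AG1}. In the matrix setting, binomial laws are known for complete graphs with a dominant diagonal \cite{AG1} and for graphs with disjoint cycles \cite{AG2}.

The standard model of a chaotic system, the Gaussian orthogonal ensemble (GOE), belongs to neither class. Alon, Mikulincer and Urschel \cite{AMU} computed the mean of $\phi_k$ for this and other orthogonally invariant ensembles, and bounded the GOE variance by $n^{5/2}$ times a power of $\log n$. They deduced that the normalized histogram of $(\phi_k)_{k\le n}$ approaches a semicircle, because the mean drifts with $k$. They then conjectured that each $\phi_k$ is asymptotically normal about its own mean, uniformly in $k$. Their simulations indicated a variance of order $n^2$ with a quadratic-looking profile, which they left unexplained.

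We prove this conjecture and compute the profile. Suppose that the spectrum of $A$ has mean zero and variance one. Informally, our result is
\[
\phi_k\approx\frac12\binom n2+\frac{n^{3/2}}{\sqrt{2\pi^3}}\,\la_k+n\sqrt{v(\la_k)}\,Z_k,
\]
where the $Z_k$ are independent standard normal variables and
\begin{equation}\label{eq:v}
v(x)=\frac{(\pi-2)(\pi^2+2\pi-4)}{8\pi^3}+\frac{\pi-3}{\pi^3}\,x^2 .
\end{equation}
The other eigenvalues do not enter, and the matrix need not be Gaussian. We do use orthogonal invariance, so that general Wigner matrices and metric graphs are outside the scope of this paper.

The difficulty is that \eqref{eq:count} is a discontinuous function of two dependent objects, $A$ and $u$. We remove the dependence with the idea that Benaych-Georges and Nadakuditi \cite{BGN} used for outliers (see also \cite{BGM}). When a matrix receives a finite rank perturbation in isotropic directions independent of it, the effect is carried by a few bilinear forms in those directions. These forms concentrate around traces and have Gaussian fluctuations. In \cite{BGN} the perturbation is given and the singular vectors are sought. Here we prescribe the eigenvectors first, and construct the finite rank perturbation of an independent matrix that produces them. The nodal count then reduces to a quadratic form and a linear form in independent variables.

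The coupling is a block version \cite{SB} of the generation of Haar matrices by reflections \cite{DS}. The discontinuity is handled by integration by parts along infinitesimal rotations, a device from Stein's method \cite{CM}.

Section \ref{sec:main} contains the statements and Section \ref{sec:ex} three examples. Sections \ref{sec:p1} and \ref{sec:p2} give the proofs. The facts about Haar measure that they use are gathered in Section \ref{sec:app}.

\section{Main results}\label{sec:main}

\subsection{Definitions and hypotheses}
Let $A=O\Lambda O^T$, where $O$ is Haar distributed on $\mathrm O(n)$ and independent of $\Lambda=\operatorname{diag}(\la_1,\dots,\la_n)$. We define $\phi_k$ by \eqref{eq:count}, with $u$ the $k$-th column of $O$. Repeated eigenvalues are allowed.

Adding a multiple of the identity to $A$, or multiplying $A$ by a positive number, does not change $\phi_k$. We may therefore replace the eigenvalues by their \emph{standardized} versions $\widehat\la_k$, which have empirical mean zero and empirical variance one. Fix a sequence $1\le L_n=n^{o(1)}$.

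\begin{hyp}\label{hyp}
The matrix $\Lambda$ is deterministic, $\sum_k\la_k=0$, $\sum_k\la_k^2=n$ and $\max_k|\la_k|\le L_n$.
\end{hyp}

The corresponding growth condition in \cite{AMU} is polylogarithmic. No limiting spectral distribution is required.

\subsection{Notation}
We write $\Phi$ for the standard normal distribution function, and set
\[
\al=\sqrt{2/\pi},\qquad m_n(x)=\frac12\binom n2+\frac{\al^3}{4}\,n^{3/2}x .
\]
Note that $\al^3/4=(2\pi^3)^{-1/2}$. The Euclidean, operator and Hilbert--Schmidt norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\HS$. The number $\eps>0$ is arbitrary. Implied constants may depend on $\eps$, on the sequence $(L_n)$ and on the fixed integer $r$ below, but not on $\Lambda$ or on any index.

\subsection{Fluctuations at a fixed spectrum}
In the next two theorems, Assumption \ref{hyp} is in force.

\begin{Th}[Mean and covariance]\label{th:cov}
For all $k,l$,
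\[
\E\phi_k=m_n(\la_k)+O(n^{1/2+\eps}),\qquad
\Cov(\phi_k,\phi_l)=n^2v(\la_k)\mathbf 1_{k=l}+O(n^{19/10+\eps}).
\]
\end{Th}

The formula for the mean is that of \cite{AMU}. We recover it because we need its version conditional on the eigenvectors.

\begin{Th}[Joint central limit theorem]\label{th:clt}
For fixed $r$ and distinct indices $k_1,\dots,k_r$,
\[
\sup_{x\in\R^r}\left|\Pro\left\{\frac{\phi_{k_l}-m_n(\la_{k_l})}{n\sqrt{v(\la_{k_l})}}\le x_l\ \text{ for all } l\right\}-\prod_{l=1}^r\Phi(x_l)\right|=O(n^{-1/16}).
\]
\end{Th}

\subsection{Fluctuations for random spectra}
Let $\gamma_k$ be the quantile of order $k/n$ of the semicircle law on $[-2,2]$. Part b) of the next theorem, with $r=1$, is the conjecture of \cite{AMU}.

\begin{Th}[Gaussian orthogonal ensemble]\label{th:goe}
Let $A$ be a GOE matrix, with eigenvalues in increasing order, and let $\overline\phi_k=(\phi_k-\E\phi_k)/\sqrt{\Var\phi_k}$.

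a) For all $k,l$, $\Cov(\phi_k,\phi_l)=n^2v(\gamma_k)\mathbf 1_{k=l}+O(n^{19/10+\eps})$.

b) For fixed $r$ and distinct $k_1,\dots,k_r$, the distribution function of $(\overline\phi_{k_1},\dots,\overline\phi_{k_r})$ is uniformly within $O(n^{-1/16})$ of that of $\mathcal N(0,I_r)$.

c) The empirical measure $\frac1n\sum_k\delta_{\overline\phi_k}$ converges weakly, in probability, to $\mathcal N(0,1)$.
\end{Th}

If the eigenvalue itself fluctuates on the scale $n^{-1/2}$, it contributes to the limit.

\begin{Th}[General invariant ensembles]\label{th:rand}
Suppose that $\max_j|\widehat\la_j|\le L_n$ with probability tending to one. Let $k=k_n$, and suppose that $\sqrt n(\widehat\la_k-x_n)$ converges in distribution to $T$ for some numbers $x_n\to x\in\R$. Then
\[
\frac{\phi_k-m_n(x_n)}{n}\ \overset{\mathcal D}{\longrightarrow}\ \sqrt{v(x)}\,Z+\frac{T}{\sqrt{2\pi^3}},
\]
where $Z$ is standard normal and independent of $T$. The limit is normal if and only if $T$ is normal or constant.
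\end{Th}

\section{Examples}\label{sec:ex}

\subsection{The variance profile of the GOE}
Numerically, $v(x)\approx0.05593+0.004567x^2$. At $n=512$, the leading term of Theorem \ref{th:goe} gives $\phi_k/\binom n2$ a standard deviation of $0.926\times10^{-3}$ at the center of the spectrum and $1.066\times10^{-3}$ at the edges. The simulations in \cite{AMU} give values between $0.925\times10^{-3}$ and $1.075\times10^{-3}$. The dependence on $k$ observed there is thus an effect of leading order.

\subsection{The GOE with a spike}
Normalize the GOE to have off-diagonal variance $1/n$, and add $\theta ww^T$, where $w$ is an independent uniform unit vector. By \cite{BGM}, $\sqrt n(\la_n-2)\to0$ in probability if $0<\theta<1$, while $\sqrt n(\la_n-\theta-\theta^{-1})$ tends to $\mathcal N(0,2(1-\theta^{-2}))$ if $\theta>1$. Standardization moves $\la_n$ by $O(1/n)$ in probability. Hence $\phi_n/n$, centered as in Theorem \ref{th:rand}, has a normal limit with variance
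\[
\begin{cases}
v(2)&\text{if }0<\theta<1,\\
v(\theta+\theta^{-1})+\pi^{-3}(1-\theta^{-2})&\text{if }\theta>1.
\end{cases}
\]

\subsection{Independent eigenvalues}
Let the eigenvalues be the order statistics of $n$ independent copies of a bounded variable $\xi$ with mean zero, variance one and density $p$. Suppose that $p$ is continuous and positive at $x$, and take $k=\lfloor n\Pro\{\xi\le x\}\rfloor$. By the joint central limit theorem for a sample quantile and the first two sample moments, Theorem \ref{th:rand} applies with $x_n=x$. The limit is normal, with variance
\[
v(x)+\frac1{2\pi^3}\Var\left(\frac{\mathbf 1_{\xi\le x}}{p(x)}+\xi+\frac{x\xi^2}2\right).
\]

\section{Proof of Theorems \ref{th:cov} and \ref{th:clt}}\label{sec:p1}

Relabel the eigenvalues so that the indices under study are $1,\dots,r$. Let $U=[u^1\cdots u^r]$ consist of the first $r$ columns of $O$, and put $a=\sqrt nA$. Fix $k\le r$, let $s=\sgn(u^k)$ coordinatewise, and let $\ell=s\cdot u^k=\sum_i|u^k_i|$. Almost surely,
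\[
\phi_k=\frac12\binom n2+\frac12X,\qquad X=\sum_{i<j}s_is_j\sgn(a_{ij}).
\]
The proof has five steps.
\begin{enumerate}
\item We compute $\E[X\mid U]$.
\item We show that smoothing the sign function hardly changes $X-\E[X\mid U]$.
\item We write $a$ as a perturbation, of rank at most $2r$, of a matrix $y$ independent of $U$, and transfer the smoothed count to $y$.
\item We express the result in terms of independent Gaussian vectors.
\item We condition on $y$ and apply a martingale central limit theorem.
\end{enumerate}

For a random variable $Z$ and a number $x>0$, we write $Z\prec x$ or $Z=O_\prec(x)$ if, for all $p\ge1$ and $\eps>0$, $\|Z\|_{L^p}\le n^\eps x$ for large $n$. We write $Z=O_2(x)$ if this holds for $p=2$. By H\"older's inequality and interpolation, $Z\prec x$ and $Z'=O_2(x')$ imply $ZZ'=O_2(xx')$ whenever $|Z'|/x'$ is bounded by a fixed power of $n$.

We shall use repeatedly that a uniform unit vector $w$ of a subspace of bounded codimension satisfies $w\cdot e\prec n^{-1/2}$ for each unit vector $e$. In particular $u^l_i\prec n^{-1/2}$ and, conditioning on $u^k$,
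\begin{equation}\label{eq:iso}
s\cdot u^l\prec1\qquad(l\ne k).
\end{equation}

\subsection{The conditional mean}
Let $P=I-UU^T$, $d=n-r$ and $\mu=d^{-1}\Tr(PaP)\prec n^{-1/2}$. We decompose
\begin{equation}\label{eq:dec}
a=b+t+\mu I,\qquad b=PaP-\mu P,\qquad t=\sum_{l\le r}\theta_lu^l(u^l)^T,
\end{equation}
where $\theta_l=\sqrt n\la_l-\mu$. Given $U$, the matrix $b$ is a Haar conjugate of a fixed traceless operator on the range of $P$. Moreover $\|b\|\le CL_n\sqrt n$ and $\Tr b^2=d^2+O(n^{1+\eps})$. The results of the appendix therefore apply to $b$, as they do to $a$.

\begin{lem}\label{lem:mean}
We have $\E[X\mid U]=\frac\al2\sqrt n\,\la_k\ell^2+O_\prec(\sqrt n)$.
\end{lem}

\begin{proof}
Fix $i\ne j$. Let $b'$ be the matrix of $b$ in an orthonormal basis of the range of $P$ that begins with the Gram--Schmidt vectors of $Pe_i,Pe_j$. Then $b_{ij}=P_{ij}b'_{11}+\sigma b'_{12}$, where
\[
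\sigma=(P_{ii}P_{jj}-P_{ij}^2)^{1/2}=1+O_\prec(1/n).
\]
Consequently
\[
a_{ij}=\sigma b'_{12}+\omega,\qquad \omega=\sum_{l\le r}(\theta_l-b'_{11})u^l_iu^l_j\prec n^{-1/2}.
\]
Let $\varrho^2=\sum_{p\ge2}(b'_{1p})^2$. We may discard the events $\sigma<1/2$ and $\varrho^2<d/2$, whose probabilities decay faster than every power of $n$. The conditional density in Lemma \ref{lem:entry} gives
\[
\E[\sgn a_{ij}\mid U,b'_{11},\varrho]=\al\,\omega\,\frac{\sqrt d}{\varrho}+O_\prec(n^{-3/2}).
\]
By the same lemma,
\[
\frac{\sqrt d}\varrho=1-\frac{\varrho^2-d}{2d}+O_\prec(1/n).
\]
The middle term is $O_\prec(n^{-1/2})$ and has mean $O(n^{-1+\eps})$. Since $b'_{11}\prec1$ is centered, averaging over $(b'_{11},\varrho)$ yields
\[
\E[\sgn a_{ij}\mid U]=\al\sqrt n\sum_{l\le r}\la_lu^l_iu^l_j+O_\prec(n^{-3/2}).
\]
Multiply by $s_is_j$ and sum. As $\sum_{i<j}s_is_ju^l_iu^l_j=\frac12((s\cdot u^l)^2-1)$, the claim follows from \eqref{eq:iso}.
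\end{proof}

Since $\E\ell^2=1+(n-1)\al^2$, this proves the formula for $\E\phi_k$.

\subsection{Removing the discontinuity}
From now on, $\delta=n^{-1/5}$. Call a function \emph{admissible} if it is measurable, odd, supported in $[-\delta,\delta]$, and bounded by a constant independent of $n$.

\begin{lem}\label{lem:rough}
If $\zeta$ is admissible and $Z=\sum_{i<j}s_is_j\zeta(a_{ij})$, then
\[
Z-\E[Z\mid U]=O_2(n\sqrt\delta).
\]
\end{lem}

\begin{proof}
Define $q(x)=e^{x^2/2}\int_{-\infty}^x\zeta(z)e^{-z^2/2}\,dz$. This function is even, Lipschitz, supported in $[-\delta,\delta]$ and bounded by $C\delta$. Its derivative $q'(x)=\zeta(x)+xq(x)$ is again admissible.

Condition on $U$. For an orthonormal basis $(\epsilon_p)$ of the range of $P$, let $K_\tau$ run over the matrices $\epsilon_p\epsilon_{p'}^T-\epsilon_{p'}\epsilon_p^T$ with $p<p'$. Let $\partial_\tau$ be differentiation along the corresponding rotation, so that $\partial_\tau b=[K_\tau,b]$. We have $\sum_\tau K_\tau^2=-(d-1)P$ and, since $b$ is traceless, $\sum_\tau K_\tau bK_\tau=b$. Hence
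\begin{equation}\label{eq:lap}
\sum_\tau\partial_\tau^2b=-2d\,b .
\end{equation}
Put $\Gamma_{ij}=(2d)^{-1}\sum_\tau(\partial_\tau b_{ij})^2$. For vectors in the range of $P$,
\[
\sum_\tau(x^TK_\tau z)(x'^TK_\tau z')=(x\cdot x')(z\cdot z')-(x\cdot z')(z\cdot x'),
\]
which gives
\[
2d\,\Gamma_{ij}=P_{ii}(b^2)_{jj}+P_{jj}(b^2)_{ii}+2P_{ij}(b^2)_{ij}-2b_{ij}^2-2b_{ii}b_{jj}.
\]
Thus $\Gamma_{ij}\le CL_n^2$ deterministically. By Proposition \ref{prop:conc}, $b_{ij}\prec1$ and $(b^2)_{ii}=d+O_\prec(\sqrt n)$. So, for $i\ne j$,
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}=1+\eta_i+\eta_j+O_\prec(1/n),\qquad \eta_i=\frac{(b^2)_{ii}-d}{2d}\prec n^{-1/2}.
\end{equation}

Let $\mathcal S$ be a deterministic set of pairs $i<j$, and set
\[
f_\tau=\frac1{2d}\sum_{\mathcal S}s_is_jq(a_{ij})\,\partial_\tau b_{ij}.
\]
By \eqref{eq:lap},
\[
D_{\mathcal S}:=\sum_\tau\partial_\tau f_\tau=\sum_{\mathcal S}s_is_j\big(\Gamma_{ij}q'(a_{ij})-b_{ij}q(a_{ij})\big).
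\]
Let $G$ be the symmetric matrix with entries $s_is_jq(a_{ij})$ on the pairs of $\mathcal S$ and zero elsewhere. Then $f_\tau=(4d)^{-1}\Tr(K_\tau[b,G])$, and therefore
\begin{align*}
\sum_{\tau,\tau'}(\partial_{\tau'}f_\tau)^2
&\le\frac C{d^2}\sum_{\tau'}\Big(\|(\partial_{\tau'}b)G\|_\HS^2+\|b\|^2\|\partial_{\tau'}G\|_\HS^2\Big)\\
&\le CL_n^4\sum_{\mathcal S}\big(q(a_{ij})^2+q'(a_{ij})^2\big).
\end{align*}
The last step uses $\|\sum_{\tau}(\partial_\tau b)^2\|\le4d\|b\|^2$ and the deterministic bound on $\Gamma_{ij}$. By Lemma \ref{lem:entry}, $\Pro\{|a_{ij}|\le\delta\}\le C\delta$. Lemma \ref{lem:div} now shows that
\begin{equation}\label{eq:DS}
D_{\mathcal S}=O_2\big(\sqrt{\delta|\mathcal S|}\big).
\end{equation}
Since $\zeta(x)=q'(x)-xq(x)$ and $a_{ij}=b_{ij}+t_{ij}$, we also have
\begin{equation}\label{eq:ibp}
\sum_{\mathcal S}s_is_j\zeta(a_{ij})=D_{\mathcal S}-\sum_{\mathcal S}s_is_j(\Gamma_{ij}-1)q'(a_{ij})-\sum_{\mathcal S}s_is_jt_{ij}q(a_{ij}).
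\end{equation}

We use \eqref{eq:ibp} twice. First let $\mathcal S$ be the set of pairs containing a given index $i$. Both $\Gamma_{ij}-1$ and $t_{ij}$ are $O_\prec(n^{-1/2})$, so each term of the last two sums is $O_2(\sqrt{\delta/n})$. Hence, for every admissible $\zeta$,
\begin{equation}\label{eq:row}
\sum_{j\ne i}s_is_j\zeta(a_{ij})=O_2(\sqrt{n\delta}).
\end{equation}

Now let $\mathcal S$ be the set of all pairs. By \eqref{eq:DS}, $D_{\mathcal S}=O_2(n\sqrt\delta)$. By \eqref{eq:Gamma}, and \eqref{eq:row} applied to $q'$, the first sum on the right of \eqref{eq:ibp} equals
\[
\sum_i\eta_i\sum_{j\ne i}s_is_jq'(a_{ij})+O_2(n\sqrt\delta)=O_2(n\sqrt\delta).
\]
Given $U$, the second sum is a Lipschitz function of $b$, with constant at most $C\|t\|_\HS\le C'L_n\sqrt n$. By Proposition \ref{prop:conc}, it differs from its conditional mean by $O_\prec(\sqrt n)$.
\end{proof}

Choose a smooth odd nondecreasing function $F$, equal to $\sgn$ outside $[-\delta,\delta]$, with $|F'|\le C\delta^{-1}$ and $|F''|\le C\delta^{-2}$. Put
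\[
c=\E F'(a_{12}),\qquad H(x)=F(x)-cx .
\]
Since $\int F'=2$, Lemma \ref{lem:entry} gives $c=\al+O(\delta)$. For a symmetric matrix $x$, let $\Psi(x)=\sum_{i<j}s_is_jH(x_{ij})$. As $\Tr a=0$,
\begin{equation}\label{eq:split}
X=Z+\Psi(a)+\frac c2\,s^Tas,
\end{equation}
where $Z$ is as in Lemma \ref{lem:rough}, with $\zeta=\sgn-F$.

\subsection{The finite rank coupling}
Let $U$ be a uniform orthonormal $r$-frame and let $O'$ be an independent Haar matrix, whose first $r$ columns form the matrix $V$. Define
\[
y=\sqrt n\,O'\Lambda O'^T,\qquad J=U-V,\qquad M=U^TV-I_r,\qquad R=I+JM^{-1}J^T.
\]

\begin{lem}\label{lem:couple}
Given $U$, the matrix $M$ is invertible for $O'$ outside an algebraic set of codimension at least $n-r$, and $\|M^{-1}\|\prec1$. The matrix $O=RO'$ is Haar distributed and has first columns $U$. For this choice of $O$,
\[
a=RyR^T,\qquad\operatorname{rank}(a-y)\le2r,\qquad\|a-y\|_\HS\le CL_n\sqrt n.
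\]
\end{lem}

\begin{proof}
If $M$ is singular, then $Vx=Ux$ for some unit vector $x\in\R^r$. For each $x$ this condition has codimension $n-1$, and $x$ has $r-1$ degrees of freedom. Next,
\[
\|M^{-1}\|\le(1-\|U^TV\|)^{-1}\le2\,\sigma_{\min}(PV)^{-2}.
\]
Represent $V$ as $G(G^TG)^{-1/2}$, with $G$ a standard Gaussian $n\times r$ matrix. Then $\sigma_{\min}(PV)^{-2}\le\|G\|^2\Tr\big((G^TPG)^{-1}\big)$. The trace is a sum of $r$ inverse chi-square variables with $n-2r+1$ degrees of freedom. This proves $\|M^{-1}\|\prec1$.

The identities $J^TV=M$ and $J^TJ=-M-M^T$ give $RV=U$ and $R^TR=I$. Given $(U,V)$, the other columns of $O'$ are a uniform orthonormal basis of the orthogonal complement of $V$. The matrix $R$ maps them to a uniform orthonormal basis of the orthogonal complement of $U$, so $O$ is Haar distributed. The last claims follow from $\operatorname{rank}(R-I)\le r$.
\end{proof}

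We work with this coupling from now on. Its essential feature is that $y$ is independent of $U$.

\begin{lem}\label{lem:transfer}
With $\widetilde s=Ps$,
\[
X-\E[X\mid U]=\Psi(y)+\frac c2\,\widetilde s^{\,T}y\widetilde s+O_2(n^{9/10}).
\]
\end{lem}

\begin{proof}
We treat the last two terms of \eqref{eq:split} in turn. Let $N_x$ be the matrix with off-diagonal entries $s_is_jH'(x_{ij})$ and zero diagonal. By the choice of $c$, $\E H'(y_{12})=0$. Proposition \ref{prop:conc} b) and Lemma \ref{lem:couple} give
\[
\|N_y\|\prec\delta^{-2}\sqrt n,\qquad\|N_a-N_y\|_\HS\le C\delta^{-2}\|a-y\|_\HS\prec\delta^{-2}\sqrt n.
\]
Since $R^TN_aR-N_a$ has rank at most $2r$, it follows that
\begin{equation}\label{eq:N}
\|N_a\|+\|R^TN_aR-N_y\|_\HS\prec\delta^{-2}\sqrt n.
\end{equation}

Keep $U$ fixed and differentiate along $O'\mapsto e^{hK}O'$ at $h=0$, where $K$ is antisymmetric and $\|K\|_\HS=1$. Then $\dot y=[K,y]$, while $\dot R$ has rank at most $3r$ and norm at most $C(1+\|M^{-1}\|)^2$. The derivative of $\Psi(a)-\Psi(y)$ is
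\[
\tfrac12\Tr\big((R^TN_aR-N_y)[K,y]\big)+\Tr(N_a\dot R\,yR^T).
\]
By \eqref{eq:N}, its supremum over $K$ is $O_\prec(\delta^{-2}n)$.

The function $\Psi(a)-\Psi(y)$ is bounded, and smooth off an algebraic set of codimension at least two. Its gradient is square integrable, so it belongs to the Sobolev space $H^1$. It is unchanged when the last column of $O'$ changes sign, so we may take $O'$ in $\mathrm{SO}(n)$. The Poincar\'e inequality \eqref{eq:poinc} yields
\begin{equation}\label{eq:smooth}
\Psi(a)-\E[\Psi(a)\mid U]=\Psi(y)+O_2(\delta^{-2}\sqrt n).
\end{equation}
Here we used $\E[\Psi(y)\mid U]=0$, which holds because $H$ is odd and $y_{ij}$ has a symmetric law.

For the linear term, note that
\[
s^Tas=\sqrt n\sum_{l\le r}\la_l(s\cdot u^l)^2+\widetilde s^{\,T}a\widetilde s,
\]
and that the sum is a function of $U$. We have $R^T\widetilde s=\widetilde s+J\xi$, where $\xi=-(M^T)^{-1}V^T\widetilde s$ satisfies $|\xi|\prec1$. Hence
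\[
\widetilde s^{\,T}a\widetilde s=\widetilde s^{\,T}y\widetilde s+2\,\widetilde s^{\,T}y(U-V)\xi+\xi^TJ^TyJ\xi .
\]
By Proposition \ref{prop:conc} a), $|\widetilde s^{\,T}yU|\prec\sqrt n$. The columns of $V$ are eigenvectors of $y$, so $|\widetilde s^{\,T}yV|\le L_n\sqrt n\,|V^T\widetilde s|\prec\sqrt n$. Finally, $\|J^TyJ\|\le4L_n\sqrt n$. Thus
\[
\widetilde s^{\,T}a\widetilde s=\widetilde s^{\,T}y\widetilde s+O_\prec(\sqrt n),
\]
and the main term has conditional mean zero. Combine this with \eqref{eq:split}, \eqref{eq:smooth} and Lemma \ref{lem:rough}, observing that $n\sqrt\delta=\delta^{-2}\sqrt n=n^{9/10}$.
\end{proof}

\subsection{Reduction to independent variables}
Generate $U$ by Gram--Schmidt orthonormalization of independent standard Gaussian vectors $g^1,\dots,g^r$, independent of $O'$. Writing $g=g^k$, set
\[
\epsilon_i=\sgn g_i,\qquad z_i=\epsilon_i-\al g_i,\qquad\psi(x)=|x|-\al-\frac\al2(x^2-1),
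\]
and
\begin{equation}\label{eq:W}
W_k=\al^2\la_k\sqrt n\sum_i\psi(g_i)+\sum_{i<j}\big(H(y_{ij})\epsilon_i\epsilon_j+c\,y_{ij}z_iz_j\big).
\end{equation}
Given $y$, the variables $W_1,\dots,W_r$ are independent and centered.

\begin{lem}\label{lem:W}
We have $\phi_k-m_n(\la_k)=\frac12W_k+O_2(n^{9/10})$.
\end{lem}

\begin{proof}
Write $u^k=(g+e)/|g+e|$, where $e=-\sum_{l<k}(g\cdot u^l)u^l$. Since $g$ is independent of $u^1,\dots,u^{k-1}$,
\[
|e|\prec1,\qquad\max_i|e_i|\prec n^{-1/2},\qquad\epsilon\cdot e\prec1,\qquad|g+e|^2=|g|^2-|e|^2.
\]
The signs $s_i$ and $\epsilon_i$ can differ only if $|g_i|\le|e_i|$, which happens for $O_\prec(\sqrt n)$ indices. Therefore $|s-\epsilon|\prec n^{1/4}$ and $\sum_i|g_i+e_i|=\sum_i|g_i|+O_\prec(1)$. Expanding $|g|^{-1}$ around $n^{-1/2}$ gives
\[
\sqrt n\,\ell=\al n+\sum_i\psi(g_i)+O_\prec(1).
\]
As $\sum_i\psi(g_i)\prec\sqrt n$, Lemma \ref{lem:mean} becomes
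\[
\E[X\mid U]=\frac{\al^3}2n^{3/2}\la_k+\al^2\la_k\sqrt n\sum_i\psi(g_i)+O_\prec(\sqrt n).
\]

We turn to the two terms of Lemma \ref{lem:transfer}. The law of $y$ is invariant under conjugation by diagonal sign matrices. Hence the variables $H(y_{ij})$, $i<j$, are orthogonal in $L^2$, and they have bounded norms. Since $\|ss^T-\epsilon\epsilon^T\|_\HS\prec n^{3/4}$, replacing $s$ by $\epsilon$ in $\Psi(y)$ costs $O_2(n^{3/4})$.

Similarly, $|\ell u^k-\al g|\prec1$ and \eqref{eq:iso} give $|\widetilde s-z|\prec n^{1/4}$. By Proposition \ref{prop:conc} a),
\[
\widetilde s^{\,T}y\widetilde s-z^Tyz\prec n^{3/4},\qquad\sum_iy_{ii}z_i^2\prec\sqrt n .
\]
Adding these estimates proves the lemma.
\end{proof}

\subsection{Conclusion}
Put $\chi=1-\al^2$. From $\E|g_1|=\al$ and $\E|g_1|^3=2\al$ we obtain
\[
\E z_1^2=\E\epsilon_1z_1=\chi,\qquad\E\psi(g_1)^2=1-3/\pi.
\]
The summands of \eqref{eq:W} are orthogonal given $y$, so
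\[
\E[W_k^2\mid y]=\al^4\la_k^2\Big(1-\frac3\pi\Big)n^2+\sum_{i<j}\big(H(y_{ij})^2+2c\chi^2y_{ij}H(y_{ij})+c^2\chi^2y_{ij}^2\big).
\]
By the identity $\Tr y^2=n^2$, Proposition \ref{prop:conc} and Lemma \ref{lem:entry},
\[
\sum_{i<j}y_{ij}^2=\frac{n^2}2+O_\prec(n),\qquad\sum_{i<j}|y_{ij}|=\frac{\al n^2}2+O_\prec(n^{3/2}).
\]
The number of pairs with $|y_{ij}|\le\delta$ is $O_2(n^2\sqrt\delta)$. On the other pairs, $H(y_{ij})=\sgn y_{ij}-cy_{ij}$. Since $c=\al+O(\delta)$, we find
\begin{align}
\E[W_k^2\mid y]&=n^2\Big(\frac\chi2+\frac{\al^2\chi^2}2+\al^4\Big(1-\frac3\pi\Big)\la_k^2\Big)+O_2(n^{19/10})\nonumber\\
&=4n^2v(\la_k)+O_2(n^{19/10}).\label{eq:varW}
\end{align}
Also $\E W_kW_l=0$ for $k\ne l$. Lemma \ref{lem:W} and the Cauchy--Schwarz inequality now complete the proof of Theorem \ref{th:cov}.

For Theorem \ref{th:clt} we use the inequality of Heyde and Brown \cite{HB}. If $\Delta_j$ are martingale differences for a filtration $(\mathcal F_j)$, and $\sum_j\E\Delta_j^2=1$, then
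\[
\sup_x\Big|\Pro\Big\{\sum_j\Delta_j\le x\Big\}-\Phi(x)\Big|\le C\Big(\sum_j\E\Delta_j^4+\Var\sum_j\E[\Delta_j^2\mid\mathcal F_{j-1}]\Big)^{1/5}.
\]
Let $B$ and $B'$ be the strictly lower triangular parts of $(H(y_{ij}))$ and $cy$. Their rows have norm at most $CL_n\sqrt n$. Triangular truncation increases the operator norm by a factor at most $C\log n$ \cite{KP}, so Proposition \ref{prop:conc} b) gives $\|B\|+\|B'\|\prec\delta^{-1}\sqrt n$.

Given $y$, $W_k$ is the sum of the martingale differences
\[
\Delta_j=\al^2\la_k\sqrt n\,\psi(g_j)+\epsilon_j(B\epsilon)_j+z_j(B'z)_j
\]
for $\mathcal F_j=\sigma(g_1,\dots,g_j)$. The bound on the rows gives $\sum_j\E[\Delta_j^4\mid y]\prec n^3$. Because $\psi$ is even, while $\epsilon_j$ and $z_j$ are odd in $g_j$, the sum of the conditional variances is a constant plus
\[
|B\epsilon|^2+2\chi\,(B\epsilon)\cdot(B'z)+\chi|B'z|^2 .
\]
This is a quadratic form in the independent centered pairs $(\epsilon_i,z_i)$, which have bounded fourth moments. Its variance given $y$ is at most
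\[
C(\|B\|+\|B'\|)^2(\|B\|_\HS+\|B'\|_\HS)^2\prec n^{17/5}.
\]

By \eqref{eq:varW}, outside an event of probability $O(n^{-1/15+\eps})$, the variance of $W_k$ given $y$ is $4n^2v(\la_k)(1+O(n^{-1/15}))$. After normalization, the Heyde--Brown bound is $O_\prec(n^{-3/25})$ there. Thus, outside an event of probability of the same order, the conditional law of $W_k/(2n\sqrt{v(\la_k)})$ is within Kolmogorov distance $O(n^{-1/15})$ of $\mathcal N(0,1)$.

Conditional independence gives the corresponding bound for the joint distribution function. Finally, the error in Lemma \ref{lem:W} exceeds $n^{14/15}$ with probability $O(n^{-1/15+\eps})$. Since $\Phi$ is Lipschitz, Theorem \ref{th:clt} follows. \qed

\section{Proof of Theorems \ref{th:goe} and \ref{th:rand}}\label{sec:p2}

We begin with Theorem \ref{th:goe}, and normalize the off-diagonal variance to be $1/n$. The rigidity theorem \cite{EYY} implies that $\max_k|\la_k-\gamma_k|\le n^{-2/3+\eps}$ outside an event of probability $O(n^{-D})$, for every $D$. Moreover $n^{-1}\Tr A\prec n^{-1}$ and $n^{-1}\Tr A^2-1\prec n^{-1}$. Hence
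\begin{equation}\label{eq:rig}
\max_k|\widehat\la_k-\gamma_k|\le2n^{-2/3+\eps}
\end{equation}
outside such an event. The exceptional event is negligible in moment computations, because $\phi_k\le n^2$.

Condition on a spectrum satisfying \eqref{eq:rig}, and apply Theorem \ref{th:cov} with $L_n=3$:
\begin{align*}
\E[\phi_k\mid\Lambda]&=m_n(\gamma_k)+O(n^{5/6+\eps}),\\
\Cov(\phi_k,\phi_l\mid\Lambda)&=n^2v(\gamma_k)\mathbf 1_{k=l}+O(n^{19/10+\eps}).
\end{align*}
The law of total covariance gives a). These estimates also show that, on \eqref{eq:rig},
\[
\overline\phi_k=\big(1+O(n^{-1/10+\eps})\big)\frac{\phi_k-m_n(\widehat\la_k)}{n\sqrt{v(\widehat\la_k)}}+O(n^{-1/6+\eps}),
\]
with errors that depend only on $\Lambda$. So b) follows from Theorem \ref{th:clt}. By b) with $r=1$ and $r=2$, the variable $n^{-1}\#\{k:\overline\phi_k\le x\}$ has mean tending to $\Phi(x)$ and variance tending to zero, for each $x$. This proves c).

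For Theorem \ref{th:rand}, write
\[
\frac{\phi_k-m_n(x_n)}n=\sqrt{v(\widehat\la_k)}\,Z_n+\frac{\sqrt n(\widehat\la_k-x_n)}{\sqrt{2\pi^3}},
\qquad Z_n=\frac{\phi_k-m_n(\widehat\la_k)}{n\sqrt{v(\widehat\la_k)}}.
\]
By Theorem \ref{th:clt}, the law of $Z_n$ given $\Lambda$ tends to $\mathcal N(0,1)$ in probability. Hence $(Z_n,\sqrt n(\widehat\la_k-x_n))$ converges in distribution to the independent pair $(Z,T)$, while $v(\widehat\la_k)\to v(x)$ in probability. The last assertion follows from Cram\'er's decomposition theorem. \qed

\section{Appendix}\label{sec:app}

We use two standard properties of Haar measure on $\mathrm{SO}(d)$ with the Hilbert--Schmidt metric \cite[Ch.~5]{M}. For $f\in H^1$,
\begin{equation}\label{eq:poinc}
\Var f\le\frac Cd\,\E|\nabla f|^2 ,
\end{equation}
and for $1$-Lipschitz $f$, $\Pro\{|f-\E f|>x\}\le2e^{-dx^2/C}$.

In the next two statements, $n-r\le d\le n$ and $b=Qb_0Q^T$, where $Q$ is Haar distributed on $\mathrm O(d)$ and $b_0$ is a deterministic symmetric matrix with
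\[
\Tr b_0=0,\qquad\Tr b_0^2=d^2+O(n^{1+\eps}),\qquad\|b_0\|\le CL_n\sqrt n.
\]
The law of $b$ is the same if $Q$ is Haar distributed on $\mathrm{SO}(d)$.

\begin{propo}\label{prop:conc}
a) If $f$ is $1$-Lipschitz on the orbit of $b_0$, then
\[
\Pro\{|f(b)-\E f(b)|>x\}\le2e^{-x^2/(CL_n^2)}.
\]
In particular, $\Tr(Gb)\prec\|G\|_\HS$ for deterministic $G$.

b) If $h$ is $\kappa$-Lipschitz and $\E h(b_{12})=0$, then the matrix $(h(b_{ij})\mathbf 1_{i\ne j})$ has operator norm $O_\prec(\kappa\sqrt n)$.
\end{propo}

\begin{proof}
The map $Q\mapsto b$ is $2\|b_0\|$-Lipschitz and $\E b=0$, which gives a). For a unit vector $w$, the function $\sum_{i\ne j}w_iw_jh(b_{ij})$ is centered and $\kappa$-Lipschitz. Apply a) and take a union bound over a $\frac14$-net of the sphere with at most $9^d$ points.
\end{proof}

\begin{lem}\label{lem:entry}
Let $\varrho^2=\sum_{j\ge2}b_{1j}^2$. Then
\[
\E b_{11}=0,\qquad b_{11}\prec1,\qquad\E\varrho^2=d+O(n^\eps),\qquad\varrho^2-d\prec\sqrt n.
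\]
Given $(b_{11},\varrho)$ with $\varrho^2\ge d/2$, the entry $b_{12}$ has an even density, equal to
\[
\frac\al2\,\frac{\sqrt d}{\varrho}\,\big(1+O(x^2+d^{-1})\big),\qquad x\in\R.
\]
Moreover, $\Pro\{|b_{12}|\le n^{-1/5}\}\le Cn^{-1/5}$ and $\E|b_{12}|=\al+O(n^{-1/2+\eps})$.
\end{lem}

\begin{proof}
We have $\varrho^2=(b^2)_{11}-b_{11}^2$. The function $(b^2)_{11}$ has mean $d^{-1}\Tr b_0^2$ and is $2\|b_0\|$-Lipschitz on the orbit. Proposition \ref{prop:conc} gives the first four claims.

Conjugation by orthogonal matrices fixing $e_1$ shows that, given $(b_{11},\varrho)$, the vector $(b_{12},\dots,b_{1d})$ is uniform on the sphere of radius $\varrho$. Its first coordinate has density
\[
\frac{c_d}\varrho\Big(1-\frac{x^2}{\varrho^2}\Big)_+^{(d-4)/2},\qquad
c_d=\frac{\Gamma(\frac{d-1}2)}{\sqrt\pi\,\Gamma(\frac{d-2}2)}=\frac{\al\sqrt d}2\big(1+O(d^{-1})\big),
\]
and absolute mean $\al\varrho\,d^{-1/2}(1+O(d^{-1}))$. The remaining claims follow.
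\end{proof}

The last lemma is the $L^2$ bound for the Riesz transform on $\mathrm{SO}(d)$. As in the proof of Lemma \ref{lem:rough}, $\partial_\tau$ denotes differentiation along $Q\mapsto e^{hK_\tau}Q$.

\begin{lem}\label{lem:div}
For Lipschitz functions $f_\tau$ on $\mathrm{SO}(d)$,
\[
\E\Big(\sum_\tau\partial_\tau f_\tau\Big)^2\le\sum_{\tau,\tau'}\E(\partial_{\tau'}f_\tau)^2.
\]
\end{lem}

\begin{proof}
The operators $\partial_\tau$ are antisymmetric and commute with the Casimir operator $-\sum_\tau\partial_\tau^2$. By orthogonal decomposition, we may assume that all the $f_\tau$ lie in one of its eigenspaces, with eigenvalue $\nu$. Then so does $D=\sum_\tau\partial_\tau f_\tau$, and
\[
\E D^2=-\sum_\tau\E f_\tau\partial_\tau D\le\Big(\sum_\tau\E f_\tau^2\Big)^{1/2}\big(\nu\,\E D^2\big)^{1/2}.
\]
Thus $\E D^2\le\nu\sum_\tau\E f_\tau^2$, which is the right-hand side of the claim.
\end{proof}

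\end{document}
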